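\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mass}{\mathbf M}
\newcommand{\ex}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fill}{Fill}

\begin{document}
\title[Nonsolvability of the asymptotic Plateau problem]{Nonsolvability of the
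asymptotic Plateau problem for integral currents in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q15, 49Q05, 53A10}
\keywords{Hadamard manifolds, hyperbolic space, asymptotic Plateau problem}

\begin{abstract}
For every $n\ge4$ we construct a Jordan curve in the sphere at infinity of the
hyperbolic space $\Hy^n$ that bounds no complete, area minimizing, locally
rectifiable current with $\Z$-multiplicity. In fact, every such current whose
asymptotic boundary is contained in the curve is zero. The asymptotic Plateau
problem for topologically embedded boundary data was solved with
$\Z_2$-multiplicity by Bangert and Lang, by Lang, and by Casteras, Holopainen,
and Ripoll on large classes of Cartan-Hadamard manifolds. Our example shows that
none of these theorems extends to $\Z$-multiplicity, even in constant curvature,
and that Anderson's existence theorem does not extend from smooth to topological
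embeddings.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the role of orientation in the asymptotic Plateau
problem. Let $M$ be an $n$-dimensional Cartan-Hadamard manifold, let
$\partial_\infty M$ be its sphere at infinity, and let
$\Gamma\subset\partial_\infty M$ be a closed $(k-1)$-dimensional submanifold,
$2\le k\le n-1$. The problem asks for an absolutely area minimizing, locally
rectifiable $k$-current $\Sigma$ in $M$ which is complete, that is
$\partial\Sigma=0$, and satisfies $\partial_\infty\spt\Sigma=\Gamma$. The
multiplicity can be taken in $\Z$ or in $\Z_2$. In general $\partial_\infty M$
carries no natural smooth structure, so the natural boundary data are
topologically embedded submanifolds.

We begin with the known results. Anderson \cite{AndInv} solved the problem with
$\Z$-multiplicity in $\Hy^n$ for smooth oriented $\Gamma$; see also
\cite{AndCMH} and \cite{Lin}. Recently Wood \cite{Wood} extended this to
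integral cycles of finite mass at the boundary of conformally compact,
asymptotically locally hyperbolic manifolds. For topologically embedded $\Gamma$
the problem was solved with $\Z_2$-multiplicity by Bangert and Lang \cite{BL} in
pinched negative curvature, and by Lang \cite{Lang} in Gromov hyperbolic
Cartan-Hadamard manifolds of bounded geometry. Casteras, Holopainen, and Ripoll
\cite[Theorem 1.5]{CHR} solved it with $\Z_2$-multiplicity on every
Cartan-Hadamard manifold satisfying the strict convexity (SC) condition. If
$k=n-1$, one can use $\Z$-multiplicity in all these settings; see \cite{Lang1}
and \cite[Theorem 1.6]{CHR}. In higher codimension, the results of \cite{CHR}
with $\Z$-multiplicity require $\Gamma$ to be smooth and $M$ to be rotationally
symmetric or nearly so \cite[Theorems 1.7 and 1.8]{CHR}.

This leaves the case of $\Z$-multiplicity, higher codimension, and topological
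boundary data. The known proofs break down there because integral minimizers
obey no universal upper density bound. We show that the existence statement
itself is false, already in the hyperbolic space.

\begin{theorem}\label{main}
Let $n\ge4$. There exists a Jordan curve $\Gamma\subset\partial_\infty\Hy^n$
with the following property. If $\Sigma$ is a complete, absolutely area
minimizing, locally rectifiable $2$-current in $\Hy^n$ with $\Z$-multiplicity and
$\partial_\infty\spt\Sigma\subset\Gamma$, then $\Sigma=0$. For $n=4$, such curves
are dense among all Jordan curves in the uniform topology.
\end{theorem}

Nothing is assumed about the growth of the mass of $\Sigma$ or about its homology
class at infinity. The dimension is optimal, since in $\Hy^3$ the problem has
codimension one. The space $\Hy^n$ is rotationally symmetric and satisfies the SC
condition. Hence $\Z_2$ cannot be replaced by $\Z$ in \cite{BL}, \cite{Lang}, or
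\cite[Theorem 1.5]{CHR}, and smooth embeddings cannot be replaced by topological
ones in Anderson's theorem or in \cite[Theorems 1.7 and 1.8]{CHR}. By the results
quoted above, our curve does bound a minimizing current modulo $2$, and it is not
rectifiable. Earlier nonexistence examples, due to Lang, concern boundary data
that are immersed but not embedded; see \cite[Section 3.1]{cosku}. We treat only
$k=2$ and make no claim for $3\le k\le n-2$.

The reason for nonexistence is that every approximation of the problem blows up
in one fixed ball.

\begin{theorem}\label{main2}
The curve $\Gamma\subset\partial_\infty\Hy^4$ in Theorem~\ref{main} can be chosen
together with a ball $B\subset\Hy^4$ so that the following holds. Let $m\ne0$ be
an integer and let $T_i$ be compactly supported, area minimizing integral
$2$-currents. Suppose that for every neighborhood of $\Gamma$ in
$\overline{\Hy^4}$ and all large $i$, the cycle $\partial T_i$ lies in this
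neighborhood and is homologous there to $m\Gamma$. Then
$\mass(T_i\llcorner B)\to\infty$.
\end{theorem}

Let us describe the idea. A link $Z$ at infinity can consist of tiny loops and
still be \emph{visible}, in the sense that all minimizers spanning it pass
through $B$. If $\Gamma$ runs $a$ times along $Z$, with $a$ large, it pushes a
large mass through $B$. A minimizer could try to cancel this mass by creating
sheets at finer scales. We arrange that the finer scales can only contribute
multiples of $pZ$, where $p$ is much larger than $a$, and that they nevertheless
contain a new visible link made of smaller loops. The construction can then be
repeated. To achieve both properties we take an annulus $X$ whose boundary is
close to $pZ$, and replace it by many thin parallel rings. At a critical spacing
the rings act on minimizers only all together, as a multiple of $\partial X$.

Several ingredients have precedents. Lemma~\ref{thin} is a version of the mass
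bound of Jiang and Xie \cite{JX}, which rests on the volume doubling argument of
Colding and Minicozzi \cite{CM}. We include a short proof because we need real
coefficients and multiplicity zero. The minimal surfaces over parallel strips,
and the competition between the ways of filling several strips, are familiar from
\cite{RT} and \cite{Head}. The coordinates \eqref{chart} are modelled on those of
Epstein \cite{Eps}. Iterated coverings in shrinking neighborhoods occur in the
construction of solenoids and in Wermer's example \cite{Wer}.

The paper is organized as follows. Section~\ref{sec:curve} contains mass bounds
and compactness results for minimizers whose boundary is close to a graph at
infinity. In Section~\ref{sec:rings} we construct the rings and prove the main
estimate. In Section~\ref{sec:plateau} we build the curve and prove
Theorems~\ref{main} and \ref{main2}.

\section{Minimizing currents near a curve at infinity}\label{sec:curve}
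We work in $\Hy^4=\{(x,y)\colon x\in\R^3,\ y>0\}$ with the metric
$g=y^{-2}(dx^2+dy^2)$, and identify $\R^3$ with $\{y=0\}$. Balls $B(p,R)$, masses,
and Jacobians are hyperbolic, while $\dist$ is the Euclidean distance. For a
compact set $G\subset\R^3$ we write $G^\rho$ for its open Euclidean
$\rho$-neighborhood in the closed half-space. A \emph{link} is a smooth, closed,
oriented $1$-dimensional submanifold of $\R^3$. For currents we refer to
\cite{federer} and \cite{simon}.

An \emph{integral} (respectively \emph{real}) \emph{minimizer} is a locally
integral (respectively locally normal) $2$-current $T$ such that
$\mass(T\llcorner O)\le\mass(T\llcorner O+Y)$ for all bounded open sets $O$ and
all compactly supported integral (respectively normal) cycles $Y$. The word
minimizer alone refers to either kind. Write $\vec T$ measurably as a convex
combination of unit simple $2$-vectors. This gives a varifold $V_T$ with weight
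$\|T\|$ such that
\[
\mass(\phi_\#T)\le\int J\phi(\xi)\,dV_T(p,\xi)
\]
for smooth maps $\phi$, where $J\phi(\xi)$ is the Jacobian on the plane $\xi$. For
a minimizer, $V_T$ is therefore stationary away from $\spt\partial T$.

Let $\cM(G,\rho)$ be the set of compactly supported minimizers $T$ with
$\spt\partial T\subset G^\rho$. By the convex hull property, $\spt T$ avoids every
open Euclidean half-ball centered on $\R^3$ that is disjoint from $G^\rho$. Hence
$\spt T$ lies in a fixed Euclidean bounded set, and
\begin{equation}\label{hull1}
\dist(x,G)\le y+\rho\qquad\text{on }\spt T.
\end{equation}
Suppose that near a compact set $G'\subset G$ the set $G$ is contained in a smooth
submanifold $Y$ of $\R^3$. Using balls of fixed radius tangent to $Y$ we get
\begin{equation}\label{hull2}
\dist(x,Y)\le C(y^2+\rho)\qquad\text{on $\spt T$ near $G'$}.
\end{equation}

All our sets $G$ are homeomorphic to finite polyhedra, so $G^\rho$ retracts onto
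$G$ for small $\rho$. Thus $T\in\cM(G,\rho)$ has a \emph{class}
$[\partial T]\in H_1(G;\R)$, which is integral if $T$ is. If $S$ is a complete
minimizer with $\partial_\infty\spt S\subset G$, the \emph{truncations}
$S\llcorner\{y>\delta\}$ belong to $\cM(G,\rho)$ for almost all small $\delta$, and
they have a common class $c$. We then say that $S$ \emph{spans} $c$. If
$\vartheta$ is a closed $1$-form near $G$, and $\zeta(y)$ is a cut-off function
supported near $0$ and equal to $1$ on $[0,\rho]$, then
\begin{equation}\label{class}
\langle[\partial T],\vartheta\rangle=T(d\zeta\wedge\vartheta).
\end{equation}
So classes pass to weak limits.

\begin{lemma}\label{cpt}
Let $T_i$ be minimizers whose boundaries leave every compact set, and suppose that
the measures $\|T_i\|/\lambda_i$ are locally bounded, where $\lambda_i>0$. Then a
subsequence of $T_i/\lambda_i$ converges weakly to a cycle $S$. If the $T_i$ are
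integral and $\lambda_i=1$, then $S$ is an integral minimizer. If the $T_i$ are
real, or if $\lambda_i\to\infty$, then $S$ is a real minimizer. In these cases
$\|T_i\|/\lambda_i\to\|S\|$.
\end{lemma}

\begin{proof}
We may assume that $T_i/\lambda_i\to S$ and that the measures converge. By slicing
there are arbitrarily large balls $O$, with $\partial O$ null for the limit
measure, such that along a subsequence $Y_i=\partial(T_i\llcorner O)$ has mass at
most $C\lambda_i$. Then $Y_i/\lambda_i\to Y=\partial(S\llcorner O)$. Let $\Fill$
denote the least mass of a filling. By lower semicontinuity it suffices to show
\[
\limsup\Fill(Y_i)/\lambda_i\le\Fill(Y),
\]
with the appropriate coefficients on each side. When these agree, this holds
because the convergence is in the flat norm.

Now let the $T_i$ be integral and $\lambda_i\to\infty$. The deformation theorem
gives $Y_i=P_i+\partial Q_i$, where $P_i$ is an integral cycle in the $1$-skeleton
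of a grid of mesh $\delta$, $\mass(P_i)\le C\lambda_i$, and $Q_i$ is integral with
$\mass(Q_i)\le C\delta\lambda_i$. Along a subsequence $P_i/\lambda_i\to P$, and
$\Fill_\R(P)\le\Fill_\R(Y)+C\delta$. By a theorem of Federer \cite[5.8]{federer2},
$\Fill_\Z(kP')/k\to\Fill_\R(P')$ as $k\to\infty$ for each integral grid cycle
$P'$. Our grid cycles lie in a finite dimensional space, on whose integer lattice
$\Fill_\Z$ is subadditive and at most $C\mass$. Approximating $P$ by rational
cycles we get $\limsup\Fill_\Z(P_i)/\lambda_i\le\Fill_\R(P)$. Finally let
$\delta\to0$.
\end{proof}

\begin{lemma}\label{thin}
Let $A\subset G$ be a connected smooth curve that is relatively open in $G$, and
let $A'\subset A$ be compact. There is $\eps>0$ with the following property. If
$T\in\cM(G,\rho)$ and $[\partial T]$ has multiplicity $k$ along $A$, then
\[
\|T\|\bigl(B(p,1)\bigr)\le|k|/\eps
\]
for all $p=(x,y)$ with $\dist(x,A')\le\eps$ and $\rho/\eps\le y\le\eps$.
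\end{lemma}

\begin{proof}
Suppose that this fails for $\eps=1/i$, with $T_i$, $k_i$, and $p_i=(x_i,y_i)$. Then
$B(p_i,1)$ meets $\spt T_i$, so $\dist(x_i,A)\le Cy_i$ by \eqref{hull1}. After a
Euclidean similarity, $y_i=1$, the point of $A$ nearest to $x_i$ is the origin, and
$A$ is tangent there to the $x_1$-axis. Let $\varrho$ and $h$ be the hyperbolic
distances to $(0,1)$ and to the plane $\Pi=\{x_2=x_3=0\}$. The boundaries of the
$T_i$ leave every compact set, and $h\to0$ locally uniformly on $\spt T_i$ by
\eqref{hull2}. For a fixed $R\ge1$ we have
$M_i:=\|T_i\|(\{\varrho<R\})>i|k_i|$.

Put $u=e^{-10\varrho}-e^{-10(R+3)}+Kh^2$, and consider points near $\Pi$ with
$1/2\le\varrho\le R+4$. The Hessian of $e^{-10\varrho}$ has positive trace on
planes tangent to $\Pi$. The Hessian of $h^2$ is nonnegative, and its trace is
bounded away from $0$ on planes that are not almost tangent to $\Pi$. So for large
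$K$ we have $\tr_\xi\nabla^2u\ge c>0$ for every plane $\xi$. On $\spt T_i$ and for
large $i$, we have $u<0$ near $\varrho=R+4$, and $u\ge c$ where $\varrho\le R+2$.
Apply stationarity in $\{\varrho<R+4\}$ to the field $\chi(\varrho)u_+^2\nabla u$,
where $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$. This gives
\[
\|T_i\|(\{\varrho\le R+2\})\le CM_i.
\]

Let $\pi$ be the Euclidean orthogonal projection onto $\Pi$. Restrict $T_i$ to a
cylinder $\{\varrho\circ\pi<R_i\}$, with $R+1/2<R_i<R+1$, taking the part near
$\Pi$. We can choose $R_i$ so that the boundary of the restriction has mass at most
$CM_i$. By the constancy theorem, the projection of the restriction is a multiple
of a disc. This multiple is $\pm k_i$, by \eqref{class} applied locally to the
differential of a step function of $x_1$. The linear homotopy from the boundary to
its projection has mass $o(M_i)$. Minimality gives $M_i\le C|k_i|+o(M_i)$, a
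contradiction.
\end{proof}

We say that $G$ is obtained from $G_0$ by \emph{adding arcs} if $G=G_0\cup A$,
where $A$ is a finite union of disjoint smooth arcs meeting $G_0$ only at their
endpoints. Then $H_1(G_0)$ injects into $H_1(G)$.

\begin{lemma}\label{arcs}
Let $G$ be obtained from $G_0$ by adding arcs, and let $\rho'>0$. There is $\rho>0$
such that every $T\in\cM(G,\rho)$ with $[\partial T]\in H_1(G_0)$ has a truncation,
at a height less than $\rho'$, that belongs to $\cM(G_0,\rho')$ and has the same
class.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{thin} with $k=0$ to the part $A'$ of the arcs outside
$G_0^{\rho'/2}$. Choose $\delta$ much smaller than $\eps$ and $\rho'$, and then
$\rho<\eps\delta/2$. A point of $\spt T$ at a height between $\delta/2$ and $\delta$
lies over a point within $2\delta$ of $G$, by \eqref{hull1}, and not within $\eps$
of $A'$. It therefore lies in $G_0^{\rho'}$. We truncate at such a height. The new
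boundary is homologous to $\partial T$ in $G^{3\delta}$.
\end{proof}

\begin{proposition}\label{graph}
Let $G$ be obtained from a link $L$ by adding arcs. Suppose that
$T_i\in\cM(G,\rho_i)$, $\rho_i\to0$, $[\partial T_i]\in H_1(L)$, and
$[\partial T_i]/\lambda_i\to c$. Then the measures $\|T_i\|/\lambda_i$ are locally
bounded, and in the cases of Lemma~\ref{cpt} every limit of $T_i/\lambda_i$ spans
$c$.

A complete minimizer spanning $c\in H_1(L)$ has its asymptotic boundary in the
components of $L$ on which $c$ is nonzero. In particular it vanishes if $c=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{arcs} we may assume $G=L$. Lemma~\ref{thin} and \eqref{hull1} bound
the mass of $T_i/\lambda_i$ in $\{\delta\le y\le\eps/2\}$ for each $\delta>0$ and
large $i$. Slicing between the heights $\eps/4$ and $\eps/2$ and comparing with a
cone bounds the remaining mass. A limit spans $c$ by \eqref{hull1} and
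\eqref{class}. The last claims follow from Lemma~\ref{thin} with $k=0$ and the
convex hull property.
\end{proof}

From now on a ball $B=B(o,1)$ is fixed. It will be specified in
Section~\ref{sec:plateau}.

\begin{definition}
A link $Z$ is \emph{visible} if $\|S\|(B)>0$ for every complete real minimizer $S$
spanning $Z$.
\end{definition}

\begin{lemma}\label{stable}
Let $Z$ be visible, and let $\gamma$ be a smooth closed curve disjoint from $Z$,
possibly empty. Let $G$ be obtained from $\gamma\cup Z$ by adding arcs, and let
$j\in\N$. Then there are $a\in\N$ and $\rho>0$ such that:
\begin{enumerate}
\item[(i)] every real $T\in\cM(G,\rho)$ of class $zZ$, $z\ne0$, has $\|T\|(B)>0$;
\item[(ii)] every integral $T\in\cM(G,\rho)$ of class $m\gamma+zZ$, with $|m|\le j$
and $|z|\ge a$, has $\|T\|(B)>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $T_i$ with $\rho=1/i$ and $a=i$. By
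Proposition~\ref{graph}, a subsequence of $T_i/z_i$ converges to a real minimizer
that spans $Z$ and has no mass in $B$.
\end{proof}

\section{Construction of the rings}\label{sec:rings}
Let $\T=\R/\ell\Z$, let $f\colon\T\times(-t_0,1+t_0)\to\R^3$ be a smooth conformal
embedding, and put $X=f(\T\times[0,1])$. We call $X$ a \emph{conformal annulus}.
Let $\gamma$ be a smooth Jordan curve disjoint from $X$. The aim of this section is
the following result.

\begin{proposition}\label{rings}
There is $y_0>0$, and for all large $N$ there are $\rho_N>0$ and disjoint closed
intervals $I_1,\dots,I_N\subset[0,1]$ of length $O(1/N)$, with the following
properties. Put
\[
R_N=f\bigl(\T\times(I_1\cup\dots\cup I_N)\bigr),\qquad
\lambda(T)=\|T\|(\{y\ge y_0\}).
\]
\begin{enumerate}
\item[(a)] Let $T_N\in\cM(R_N\cup\gamma,\rho_N)$ have class $m_N\gamma$, for a
sequence $N\to\infty$. Suppose that $\lambda(T_N)=O(\lambda_N)$ and
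$m_N/\lambda_N\to m$. Then the measures $\|T_N\|/\lambda_N$ are locally bounded. In
the cases of Lemma~\ref{cpt}, every limit of $T_N/\lambda_N$ spans
$m\gamma+z\,\partial X$ for some $z$.
\item[(b)] Every complete real minimizer $S$ spanning $\partial R_N$ has
$\lambda(S)>0$.
\end{enumerate}
\end{proposition}

Note that in (a) the current $T_N$ can have arbitrarily large mass close to each
ring. The comparison maps used below must therefore leave that part of $T_N$
untouched. Constants $c,C$ never depend on $N$, and $a\asymp b$ means
$cb\le a\le Cb$.

\subsection{The model}
Let $\mu=|f_s|=|f_t|$ and let $\nu$ be a unit normal field of $f$. The formula
\begin{equation}\label{chart}
(x,y)=\Bigl(f(s,t)-\frac{r^2}{2\mu}(\mu_sf_s+\mu_tf_t)+\mu v\nu,\ \mu r\Bigr)
\end{equation}
defines coordinates $(s,t,v,r)$ on a neighborhood of $X$ in the closed half-space,
which we take away from $\gamma$. The term with $r^2$ cancels the first order part
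of $\langle\partial_s,\partial_r\rangle$ and $\langle\partial_t,\partial_r\rangle$.
Thus $r^2g$ is smooth up to $r=0$, and
\begin{equation}\label{metric}
g=\bigl(1+O(r^2+|v|)\bigr)g_0,\qquad g_0=r^{-2}(ds^2+dt^2+dv^2+dr^2).
\end{equation}
In particular, the $g_0$-covariant derivatives of $g-g_0$ are $O(r)$ where
$|v|\le Cr$. By \eqref{hull1} and \eqref{hull2} there are $\kappa,r_1>0$ with the
following property. If $T\in\cM(X\cup\gamma,\rho)$, then the part of $\spt T$ near
$X$ with $\sqrt\rho\le r\le r_1$ stays away from the lateral boundary of the chart
and lies in
\[
\Omega=\{|v|<\kappa r^2\}.
\]

On the half-plane $P=\{(t,r)\colon r>0\}$ we use the metric
$\sigma=r^{-4}(dt^2+dr^2)$, whose Gauss curvature is $-2r^2$. A curve in $P$ sweeps
out a surface in $\{v=0\}$ whose $g_0$-area is $\ell$ times its $\sigma$-length.
For a function $\beta$ on $P$,
\begin{equation}\label{comass}
|ds\wedge d\beta|_g\le(1+Cr^2)|d\beta|_\sigma\qquad\text{in }\Omega.
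\end{equation}
The geodesics of $\sigma$ satisfy $\cos\theta=kr^2$, where $\theta$ is the angle
with the $t$-axis and $k$ is a constant. For $k\ne0$ they are symmetric convex
\emph{arches}, all similar to each other. Any two points $q<q'$ of the $t$-axis are
the \emph{feet} of a unique arch, of \emph{width} $q'-q$. We call the closed region
below an arch its \emph{cap}. The following lemma describes the Busemann functions
of $\sigma$.

\begin{lemma}\label{busemann}
There are a constant $c_0>0$ and a smooth function $b$ on $P$ with the following
properties, where $b_q(t,r)=b(t-q,r)$.
\begin{enumerate}
\item[(i)] We have $|db|_\sigma=1$ and $b\ge-1/r$. The function $rb$ is homogeneous
of degree $0$ and smooth on $\overline P\setminus\{0\}$. Moreover
\[
b=-\frac1r+\frac{3t^2}{2r^3}+O\Bigl(\frac{t^4}{r^5}\Bigr)\ \text{ if }|t|\le r,
\qquad
b=\frac1r-\frac{c_0}{|t|}+O\Bigl(\frac r{t^2}\Bigr)\ \text{ if }r\le|t|.
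\]
\item[(ii)] For an arch with feet $q<q'$ and width $w$, put
\[
U=\tfrac12(b_q-b_{q'}),\qquad W=\tfrac12(b_q+b_{q'})+\frac{c_0}{2w}.
\]
Then $W\ge0$ and $|dU|_\sigma^2=1-|dW|_\sigma^2$. On the arch, $W=0$ and $U$ is a
$\sigma$-arclength parameter. Let $d$ be the distance to the arch in the hyperbolic
metric of $P$. There is an absolute constant $d_*>0$ such that
\[
W\asymp d^2/r\ \text{ and }\ |dW|_\sigma\asymp d\ \text{ if }d\le d_*,\qquad
W\ge c/w\ \text{ if }d\ge d_*.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The geodesics issuing from the origin foliate $P$. Let $b$ be arclength along them,
normalized so that on their rising parts
\[
t=\int_0^r\frac{ku^2\,du}{\sqrt{1-k^2u^4}},\qquad
b=-\frac1r+\int_0^r\Bigl(\frac1{\sqrt{1-k^2u^4}}-1\Bigr)\frac{du}{u^2}.
\]
Then $b\ge-1/r$, and $b$ is homogeneous of degree $-1$. It is real analytic,
because the arches are transversal to the rays from the origin and
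$\partial t/\partial k\ne0$ at $k=0$. Differentiation gives
$db=k\,dt+\sqrt{r^{-4}-k^2}\,dr$ on the rising parts, so $|db|_\sigma=1$. Define
$c_0$ by $b=-c_0/(2w)$ at the top of the arch of width $w$. Euler's identity gives
$-b=kt>0$ there, so $c_0>0$. The descending part is obtained from the rising part
by $(t,b)\mapsto(w-t,-c_0/w-b)$. The rest of (i) can be read off from these
formulas.

In (ii), the statements on the arch follow from its symmetry, and the formula for
$|dU|_\sigma$ is the parallelogram law. Move from any point toward $q$ along a
geodesic. Then $b_q$ decreases at unit speed, so $W$ does not increase, and $W\to0$
by (i). Hence $W\ge0$.

Along the arch, the normal second derivative $\mathsf k$ of $b_q$ with respect to
$\sigma$ satisfies the Riccati equation $\dot{\mathsf k}+\mathsf k^2=2r^2$. By (i),
$\mathsf k/r\to1$ at $q$. So $\mathsf k$ is positive on the whole arch, and the same
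holds for $b_{q'}$. By scale invariance, the normal second derivative of $W$ is at
least $cr$. By (i), $rW$ has bounded hyperbolic derivatives of each order near the
arch. Taylor's formula now gives the estimates for $d\le d_*$. If $d\ge d_*$, the
geodesic toward $q$ passes through a point with $d=d_*$, where $W\ge c/w$.
\end{proof}

Put $H(q,\alpha)=\{-b_q\ge\alpha\}$. This set contains the geodesic from each of its
points to $q$. Since $W\ge0$,
\begin{equation}\label{disjoint}
H(q,\alpha)\cap H(q',\alpha')=\emptyset\quad\text{if }
\alpha+\alpha'>c_0/|q-q'|,
\end{equation}
and in case of equality the interiors are disjoint. By Lemma~\ref{busemann}(i), for
$\alpha>0$,
\begin{equation}\label{wedge}
H(q,\alpha)\subset\{r\le1/\alpha\},\qquad
H(q,-\alpha)\cap\{r\le1/(2\alpha)\}\subset\{|t-q|\le Cr\}.
\end{equation}

\subsection{Estimates near an arch}
Let $\eta>0$ be small, and consider an arch of width at most $3\eta$ with feet in
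$[-\eta,1+\eta]$. Let $\Sigma\subset\{v=0\}$ be the surface that it sweeps out. Let
$h$ be the $g$-distance to $\Sigma$, and put $Q=h^2/y$.

For $g_0$ the surface $\Sigma$ is minimal and lies in a totally geodesic
hyperplane, with principal curvatures $\pm\cos\theta$. By \eqref{metric}, its
principal curvatures for $g$ satisfy, in every normal direction,
\begin{equation}\label{princ}
|k_1+k_2|\le Cy,\qquad|k_i|\le1+Cy.
\end{equation}
It has a tubular neighborhood of uniform radius. Let $\xi$ be a $2$-plane at a point
of this neighborhood. Translate the normal plane of $\Sigma$ to this point along the
normal geodesic, and let $\tau^2$ be the trace on $\xi$ of the orthogonal projection
onto it. We put $\ex=h^2+\tau^2$.

For a function $\beta$ on $P$, let $\Pi_\beta$ send $(s,t,v,r)$ to the point of
$\Sigma$ with the same $s$ and with $U=\beta(t,r)$. If $r'$ is the $r$-coordinate of
the image, then
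\begin{equation}\label{jac}
J\Pi_\beta(\xi)\le(1+Cr'^2)\,|(ds\wedge d\beta)(\xi)|.
\end{equation}

\begin{lemma}\label{near}
There are constants $h_*,K>0$ such that the following hold in
$\Omega\cap\{h\le h_*\}$ for all small $\eta$.
\begin{enumerate}
\item[(i)] We have $W\le CQ$, and $Q<K\eta/2$ when $(t,r)$ lies on the arch.
\item[(ii)] Where $Q\ge K\eta/2$,
\[
J\Pi_U\le1-c\,\ex\le1-r^2,\qquad\diver_\xi(y\nabla Q)\ge\ex/4,\qquad
y|\nabla^\xi Q|^2\le5Q\,\ex.
\]
\item[(iii)] On $\{K\eta\le Q\le2K\eta\}$ there is a smooth map with Jacobian at most
$1+C\ex$ which is the identity near $\{Q=K\eta\}$ and equals $\Pi_U$ near
$\{Q=2K\eta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this region $r\asymp y\le C\eta$ and $cd\le h\le C(d+r)$, which gives (i) for
large $K$. Where $Q\ge K\eta/2$ we have $y\le Ch/\sqrt K$, and hence $h\asymp d$ for
large $K$.

Let $\omega=ds\wedge dU$. By Lemma~\ref{busemann} and \eqref{metric}, $\omega$ has
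bounded covariant derivatives, and where $Q\ge K\eta/2$ we have
$1-|\omega|\asymp h^2$. The plane dual to $\omega$ makes an angle $O(h)$ with the
parallel translate of the tangent plane of $\Sigma$. Therefore
$1-|\omega(\xi)|\ge c\,\ex$. Since $r'\asymp r$ for $\Pi_U$, the first claim in (ii)
follows from \eqref{jac} when $K$ is large.

In $\Hy^4$, the Hessian of $h^2/2$ has eigenvalues $1$ and $h\coth h$ in the two
normal directions. Its other two eigenvalues are
\[
h\,\frac{\tanh h+k_i}{1+k_i\tanh h}=hk_i+h^2(1-k_i^2)+O(h^3).
\]
By \eqref{princ}, $\tr_\xi\nabla^2h^2\ge2\tau^2-C(h\tau^2+hy+h^3)$. We also have
$\tr_\xi\nabla^2(-\log y)\ge1$, $|\nabla\log y|=1$, and $|\nabla^\xi h|\le\tau$.
Since $y\nabla Q=\nabla h^2-h^2\nabla\log y$, it follows that
\[
\diver_\xi(y\nabla Q)\ge2\tau^2-2h\tau+h^2-C(h_*+K^{-1/2})\,\ex\ge\ex/4
\]
for small $h_*$ and large $K$. Moreover
$y|\nabla^\xi Q|^2\le Q(2\tau+h)^2\le5Q\,\ex$.

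For (iii), use coordinates $(s,U,n)$ near $\Sigma$, where $n=(n_1,v/r)$ and $n_1$ is
the signed version of $d$. The forms $ds/r$, $r\,dU$, and $dn$ make up a uniformly
nondegenerate coframe, and $|n|\asymp h$. Take the map
\[
(s,U,n)\mapsto\bigl(s,U,\chi(Q/K\eta)\,n\bigr),
\]
where the fixed cut-off $\chi$ is $1$ near $1$ and $0$ near $2$. This map preserves
$\omega$ and has bounded differential. Since $|\nabla^\xi Q|\le Q(2\tau/h+1)$, the
restriction of $d(\chi n)$ to $\xi$ has norm at most $C\sqrt\ex$. Thus, if $\ex$ is
small, the image plane $\xi'$ lies at distance $O(h)$ from $\Sigma$ and has tilt
$O(\sqrt\ex)$. So $|\omega(\xi')|\ge1-C\ex$, and the Jacobian
$|\omega(\xi)|/|\omega(\xi')|$ is at most $1+C\ex$. If $\ex$ is not small, the bound
on the differential suffices.
\end{proof}

\subsection{The rings and the comparison maps}
We choose constants in the following order. First take $\Lambda>2$ so large that
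\begin{equation}\label{Lambda}
40C/\log(\Lambda/2)\le c,
\end{equation}
where $c$ and $C$ are the constants in parts (ii) and (iii) of Lemma~\ref{near}. By
part (i), there is $K_0$ such that $W\le K_0\eta$ where $Q\le\Lambda K\eta$. Next
take $\Theta$ large compared with the constants in \eqref{comass} and \eqref{jac}.
Put $u_*=\sqrt{2\Theta}$ and
\[
\psi(u)=\begin{cases}u+\Theta/u,&u\ge u_*,\\ u/2+u_*,&u\le u_*,\end{cases}
\qquad E_{q,\alpha}=\bigl(\psi(-b_q)-\psi(\alpha)\bigr)_+.
\]
The function $\psi$ is increasing and $C^1$, and $\psi(u)\ge u$. The support of
$E_{q,\alpha}$ is $H(q,\alpha)$. Put $K_1=3+4\Theta/c_0+2K_0$. Let $K_2$ be a large
constant, to be fixed in the proof of (b), and put $K_3=2(K_2+u_*+1)$. Finally take
$r_0<\min\{r_1,1/(2K_3)\}$ small. Then choose $y_0>0$ so small that $y\le y_0$
implies $r\le r_0/5$ in the chart, and that $2y_0$ is less than the $\eps$ of
Lemma~\ref{thin} for $\gamma\subset X\cup\gamma$. We also require that the part of
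$(X\cup\gamma)^{3y_0}$ near $X$ lies in the chart.

The intervals $I_1,\dots,I_N$ are placed in increasing order from $0$ to $1$, with
gaps of length $\eta$ between them. The first and last have length $w_*$ and the
others have length $w$, where
\begin{equation}\label{widths}
\frac{c_0}w=\frac{c_0}\eta+K_1\eta,\qquad\frac{c_0}{w_*}=\frac{c_0}{2\eta}-K_2.
\end{equation}
For large $N$ we can choose $\eta\asymp1/N$ so that the total length is $1$. Put
$\rho_N=\eta^{10}$.

Enlarge each $I_i$ by $\eta^4$ at both ends, and take the arch over the enlarged
interval $[q_i,q_i']$. To the two outermost feet we assign the number $-K_3$, and to
all other feet the number $c_0/(2\eta)+\eta$. Fix $i$, drop it from the notation,
and let $\alpha,\alpha'$ be the numbers assigned to $q,q'$. Put
\[
\Delta=\frac{c_0}{2(q'-q)}-\frac{\psi(\alpha)+\psi(\alpha')}2.
\]
The choices of $K_1$ and $K_3$ give $K_0\eta<\Delta\le1$ for large $N$. Let
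$u_0=(\psi(\alpha')-\psi(\alpha))/2$, and let $\zeta(r)$ be a cut-off with values in
$[0,1]$, equal to $1$ for $r\le r_0/4$ and to $0$ for $r\ge r_0/2$. Define
\[
\beta=\max\bigl\{u_0-\zeta E_{q,\alpha},\
\min\{U,\ u_0+\zeta E_{q',\alpha'}\}\bigr\}.
\]
Since $-b_q=c_0/(2(q'-q))-U-W$, at every point where $E_{q,\alpha}>0$ we have
\[
U-(u_0-E_{q,\alpha})=\Delta-W+\bigl(\psi(-b_q)+b_q\bigr).
\]
The last bracket lies between $0$ and a constant. Where $E_{q,\alpha}=0$, the left
side is still at least $\Delta-W$. The symmetric statements hold for $q'$. We draw
two conclusions:
\begin{enumerate}
\item[($\beta$1)] If $W\le K_0\eta$, then
$u_0-\zeta E_{q,\alpha}<U<u_0+\zeta E_{q',\alpha'}$. So $\beta=U$, and the point lies
in $H(q,\alpha)\cup H(q',\alpha')$.
\item[($\beta$2)] If $u_0-\zeta E_{q,\alpha}<U<u_0+\zeta E_{q',\alpha'}$, then
$W\le C$. By Lemma~\ref{busemann}(ii), the points of $\Omega$ with this $(t,r)$ have
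$h\le h_*$ for large $N$.
\end{enumerate}

Let $\cZ[a,b]$ be the set of points of $\Omega$ with $h\le h_*$ and
$aK\eta\le Q\le bK\eta$ for which $(t,r)$ lies outside the cap. Define a map $\phi$
on $\Omega$ as follows. It is the identity over the cap and on $\cZ[0,1]$. It is the
map of Lemma~\ref{near}(iii) on $\cZ[1,2]$. It is $\Pi_\beta$ everywhere else. By
Lemma~\ref{near}(i) and ($\beta$1), $\phi$ is locally Lipschitz, and
\begin{equation}\label{J1}
J\phi\le1+C\ex\ \text{ on }\cZ[1,2],\qquad
J\phi\le1-c\,\ex\ \text{ on }\cZ[2,\Lambda].
\end{equation}
We claim that
\begin{equation}\label{J2}
J\phi\le1-r^2\quad\text{outside the cap and $\cZ[0,\Lambda]$, where }r\le r_0/4.
\end{equation}
Where $\beta=U$ and $\beta$ is not locally constant, this follows from ($\beta$2) and
Lemma~\ref{near}(ii). Suppose that $\beta=u_0-E_{q,\alpha}$ with $E_{q,\alpha}>0$, and
put $u=-b_q$. At the image point, $-b_q$ equals $\Delta+\psi(u)\ge u$. If $u\ge u_*$,
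then Lemma~\ref{busemann}(i) gives $r,r'\le1/u$. By \eqref{comass}, \eqref{jac}, and
the choice of $\Theta$,
\[
J\phi\le(1-\Theta/u^2)(1+C/u^2)\le1-1/u^2\le1-r^2.
\]
If $u\le u_*$, then $J\phi\le(1+Cr_0^2)/2\le1-r^2$. The case of $q'$ is symmetric,
and the claim follows. For $r\ge r_0/4$ the Jacobian is bounded by a constant, since
$E_{q,\alpha}$ and $E_{q',\alpha'}$ are bounded there.

The kinks of $\beta$ cause no difficulty when we estimate the mass of an image
current. They lie outside $\cZ[0,\Lambda]$, and the Jacobian bounds used there are
preserved, up to an arbitrarily small error, when $\beta$ is mollified.

We now restore the index. Let $\cV_i\subset P\cap\{r\le r_0\}$ be the union of the
$i$th cap and its two sets $H$. Outside $\cV_i$, the map $\phi_i$ sends $\Omega$ to
the circle $\{U=u_0\}$ in $\Sigma_i$ and preserves $s$. In particular $J\phi_i=0$
there.

The sets $\cV_i$ are pairwise disjoint for large $N$. Indeed, two inner feet of
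different arches are at distance at least $\eta-2\eta^4$. An outermost foot is at
distance at least $(3+o(1))\eta$ from the feet of the other arches. So their sets
$H$ are disjoint by \eqref{disjoint}. The sets $H$ of the two outermost feet are
disjoint in $\{r\le r_0\}$ by \eqref{wedge}. Finally, each arch lies in its own two
sets $H$ by ($\beta$1). The set $H$ of any other foot could only enter the cap by
crossing this arch.

\subsection{Proof of Proposition \ref{rings}(a)}
Write $T=T_N$. Let $T_0$ be the restriction of $T$ to the part of the chart where
$r_-<r<r_+$, with $\eta^5<r_-<2\eta^5$ and $r_0/2<r_+<r_0$. Then
$\spt T_0\subset\Omega$. For suitable $r_\pm$,
\[
\partial T_0=Y_1+\dots+Y_N+Y_*,
\]
where $Y_*$ lies in $\{r=r_+\}$ and has mass at most $C\lambda(T)$. By
\eqref{hull1}, the cycle $Y_i$ lies over the interior of the $i$th cap. The class of
$T$ vanishes on each ring, so $Y_i(ds)=0$ for all $i$. Hence also $Y_*(ds)=0$.

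The map $\phi_i$ fixes $Y_i$. It sends each of the other cycles into a circle,
preserving $s$, and so sends it to zero. Thus $\partial(\phi_{i\#}T_0)=Y_i$. We
compare $T_0$ with $\sum_i\phi_{i\#}T_0$ plus a cone over $Y_*$, and obtain
\begin{equation}\label{deficit}
\int_{\{r\le r_0/4\}}\Bigl(1-\sum_iJ\phi_i\Bigr)\,dV_{T_0}\le C\lambda(T).
\end{equation}
At each point at most one term of the sum is nonzero. By \eqref{J1} and \eqref{J2},
the integrand can be negative only on the sets $\cZ_i[1,2]$.

To control these sets we use stationarity. Choose $\chi\ge0$ supported in
$[1/2,\Lambda]$, nondecreasing on $[1/2,1]$, equal to $1$ on $[1,2]$, and with
$|u\chi'(u)|\le2/\log(\Lambda/2)$ on $[2,\Lambda]$. Consider the field that equals
$\chi(Q/K\eta)\,y\nabla Q$ on $\cZ_i[1/2,\Lambda]$ and vanishes elsewhere. It is
smooth in $\Omega$ by Lemma~\ref{near}(i), and it vanishes near $\spt\partial T_0$.
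Lemma~\ref{near}(ii) gives
\[
\frac14\int_{\cZ_i[1,2]}\ex\,dV_{T_0}
\le\frac{10}{\log(\Lambda/2)}\int_{\cZ_i[2,\Lambda]}\ex\,dV_{T_0}.
\]
By \eqref{Lambda} and \eqref{J1}, the total contribution of $\cZ_i[1,\Lambda]$ to
\eqref{deficit} is therefore nonnegative.

In the region $C\eta\le r\le r_0/4$, only the sets $H$ of the two outermost feet are
present. The integrand in \eqref{deficit} is at least $r^2$ there. By \eqref{wedge}
it equals $1$ if in addition $Cr\le t\le1-Cr$. We conclude that
\begin{equation}\label{mainest}
\begin{split}
\int_{\{C\eta\le r\le r_0/4\}}r^2\,d\|T_0\|&\le C\lambda(T),\\
\|T_0\|\bigl(\{C\eta\le r\le r_0/4,\ Cr\le t\le1-Cr\}\bigr)&\le C\lambda(T).
\end{split}
\end{equation}

The first estimate, together with Lemma~\ref{thin} near $\gamma$ and the bound on
$\lambda(T_N)$, shows that $\|T_N\|/\lambda_N$ is locally bounded. Let $S$ be a
limit. Then $\partial_\infty\spt S\subset X\cup\gamma$. By the second estimate, $S$
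has finite mass in a small half-ball around any interior point of $X$.

Let $\varrho$ be the hyperbolic distance to the complement of this half-ball. The
field $\tanh^2\!\varrho\,\nabla\varrho$ is bounded, and in the half-ball it has
positive divergence on every plane. Since the mass is finite, we can cut the field
off at infinity and apply stationarity. It follows that $S$ vanishes in the
half-ball. Thus $\partial_\infty\spt S\subset\partial X\cup\gamma$.

By \eqref{class}, the class of $S$ in $H_1(X\cup\gamma)$ is $m\gamma$. The kernel of
$H_1(\partial X)\to H_1(X)$ is generated by $\partial X$. So $S$ spans
$m\gamma+z\,\partial X$ for some $z$.\qed

\subsection{Proof of Proposition \ref{rings}(b)}
Suppose that $S$ spans $\partial R_N$ and $\lambda(S)=0$. Then
$\spt S\subset\Omega\cap\{r<r_0/4\}$. Let $p_1<\dots<p_{2N}$ be the endpoints of the
intervals $I_i$. We keep $N$ fixed and let $\delta\to0$. In this proof the symbol
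$O(\cdot)$ may depend on $N$.

By \eqref{hull2}, $|t-p_l|+|v|=O(r^2)$ on $\spt S$ near the $l$th boundary circle.
By Lemma~\ref{thin}, the mass of $S$ in $\{\delta/2\le r\le2\delta\}$ is
$O(1/\delta)$. So there are arbitrarily small $\delta$ for which
$S_\delta=S\llcorner\{r>\delta\}$ has a boundary of Euclidean mass $O(1)$.

We first bound $\mass(S_\delta)$ from below. Put $\alpha_1=\alpha_{2N}=-K_2$, and
$\alpha_l=c_0/(2w)$ for the other $l$. By \eqref{disjoint}, \eqref{wedge}, and
\eqref{widths}, the sets $H(p_l,\alpha_l)$ have disjoint interiors in
$\{r\le r_0\}$. Hence $\beta=\sum_l(-1)^lE_{p_l,\alpha_l}$ satisfies
$|d\beta|_\sigma\le\max\{1/2,1-\Theta r^2\}$ there. By \eqref{comass},
$|ds\wedge d\beta|\le1$ near $\spt S$. On the part of $\partial S_\delta$ near the
$l$th circle, Lemma~\ref{busemann}(i) gives
$E_{p_l,\alpha_l}=1/\delta-\psi(\alpha_l)+O(\delta)$. The orientations of the circles
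alternate, so Stokes' theorem gives
\begin{equation}\label{lower}
\mass(S_\delta)\ge|\partial S_\delta(\beta\,ds)|
=\ell\Bigl(\frac{2N}\delta-(2N-2)\psi\Bigl(\frac{c_0}{2w}\Bigr)-2\psi(-K_2)\Bigr)
+O(\delta).
\end{equation}

Next we construct a competitor. In $\{\delta/2\le r\le\delta\}$, near the $l$th
circle, multiply $n=(t-p_l,v)$ by $\cos\varphi(r)$, where $\varphi$ increases
linearly from $0$ to $\pi/2$. The Cauchy-Schwarz inequality gives
\[
|d(n\cos\varphi)|^2\le|dn|^2+|n|^2\varphi'^2\,dr^2.
\]
So this map is $(1+O(\delta^2))$-Lipschitz on $\spt S$, and it increases the mass by
at most $O(\delta)$. At the height $r=\delta$ it turns the slice of $S$ into the
circles $\{t=p_l,\ v=0\}$ with alternating orientations.

We fill these circles in pairs. Over each of the $N-1$ gaps we use the surface swept
out by the arch of width $\eta$, joined to the two circles by horizontal strips of
area $O(\delta)$. The part of this arch above the height $\delta$ has $\sigma$-length
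$2/\delta-c_0/\eta+O(\delta)$. By \eqref{metric}, the $g$-area of the surface exceeds
its $g_0$-area by at most $C\eta$. The two outermost circles are filled by vertical
walls up to the height $r_1$ and a horizontal annulus at that height. Minimality
gives
\begin{equation}\label{upper}
\mass(S_\delta)\le\ell\Bigl(\frac{2N}\delta-(N-1)\frac{c_0}\eta\Bigr)+C+O(\delta),
\end{equation}
where $C$ depends only on $X$ and $\gamma$, and not on $K_2$.

By \eqref{widths}, $2\psi(c_0/(2w))\le c_0/\eta+(K_1+4\Theta/c_0)\eta$. Also
$(N-1)\eta\le1$ and $-2\psi(-K_2)=K_2-2u_*$. So \eqref{lower} and \eqref{upper} imply
\[
K_2\le2u_*+K_1+4\Theta/c_0+C/\ell.
\]
We fix $K_2$ larger than the right side and obtain a contradiction.\qed

\section{Nonsolvability of the asymptotic Plateau problem}\label{sec:plateau}
We obtain $\Gamma$ as a limit of smooth curves to which small discs are attached.
Let $S^1=\R/2\pi\Z$.

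\begin{definition}
A \emph{configuration} $\cC$ consists of a smooth embedding
$\gamma\colon S^1\to\R^3$, finitely many disjoint smooth closed oriented discs $D_i$
disjoint from $\gamma$, and disjoint smooth arcs $A_i$. The arc $A_i$ joins a point
$\gamma(s_i)$ to $\partial D_i$ and is otherwise disjoint from $\gamma$ and the
discs. We require that the link $Z=\bigcup_i\partial D_i$ is visible.
\end{definition}

Let $|\cC|$ be the union of the curve, the discs, and the arcs. Let
$\pi\colon|\cC|\to S^1$ be the map that inverts $\gamma$ and is constant on each
$A_i\cup D_i$. It is a homotopy equivalence. The \emph{graph} of $\cC$ is the compact
set
\[
\widehat\cC=\{(\pi(x),x)\colon x\in|\cC|\}\subset S^1\times\R^3,
\]
where the product carries the maximum metric. The \emph{mesh} of $\cC$ is the largest
diameter of the sets $A_i\cup D_i$.

\begin{definition}
A compact set $G$ containing a closed curve $\gamma$ has \emph{property
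$(\mathrm O_j)$} if there is $\rho>0$ such that the following holds. Whenever an
integral $T\in\cM(G,\rho)$ has class $m\gamma$, with $|m|\le j$ and $\|T\|(B)\le j$,
then $m=0$ and $\|T\|(B(o,j))\le1/j$.
\end{definition}

\begin{proposition}\label{step}
Let $\cC$ be a configuration, $j\in\N$, and $\eps>0$. There is a configuration $\cC'$
of mesh less than $\eps$ such that $\widehat{\cC'}$ lies within distance $\eps$ of
$\widehat\cC$ and $|\cC'|$ has property $(\mathrm O_j)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the annulus.} Apply Lemma~\ref{stable} to
$G=\gamma\cup Z\cup\bigcup_iA_i$ to get $a$ and $\rho$. We may assume
$\rho<\eps/10$. Put $p=(j+1)a$. Take $a+p$ disjoint parallel copies of each $D_i$,
very close to it.

Join $\gamma$ to the boundaries of $a$ copies of each $D_i$ by disjoint thin bands
running along $A_i$ and respecting the orientations. This gives a smooth Jordan
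curve $\gamma'\subset G^\rho$ that is homologous to $\gamma+aZ$ in $G^\rho$. We
parametrize it so that it agrees with $\gamma$ outside small intervals around the
points $s_i$. Its graph then lies within $\eps/10$ of $\widehat\cC$.

Join all the remaining copies into one embedded disc by thin bands in $G^\rho$,
respecting the orientations and avoiding $\gamma'$. Remove a small open disc from one
of the bands. The interior of the resulting annulus is conformal to a finite
cylinder. A slightly shorter closed cylinder gives a conformal annulus
$X\subset|\cC|^\rho$, disjoint from $\gamma'$, such that $\partial X$ lies in
$G^\rho$ and is homologous there to $pZ$.

By Lemma~\ref{stable}(i), $\partial X$ is visible. Let $m,z$ be integers with
$|m|\le j$ and $(m,z)\ne(0,0)$. The cycle $m\gamma'+z\,\partial X$ is homologous in
$G^\rho$ to
\[
m\gamma+a\bigl(m+(j+1)z\bigr)Z,
\]
and the integer $m+(j+1)z$ is not zero. By Lemma~\ref{stable}(ii),
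\begin{equation}\label{gap}
\|S\|(B)>j\quad\text{for every complete integral minimizer $S$ spanning }
m\gamma'+z\,\partial X.
\end{equation}

\emph{Step 2: the rings.} Apply Proposition~\ref{rings} to $X$ and $\gamma'$. We claim
that $\partial R_N$ is visible for all large $N$. Otherwise, for a sequence
$N\to\infty$, there are real minimizers $S_N$ that span $\partial R_N$ and have no
mass in $B$. By part (b), $\lambda_N=\lambda(S_N)>0$. Their truncations have class
zero in $H_1(R_N\cup\gamma')$. By part (a) and Lemma~\ref{cpt}, a subsequence of
$S_N/\lambda_N$ converges to a real minimizer $S$ that spans $z\,\partial X$, with
$\lambda(S)\ge1$ and $\|S\|(B)=0$. Since $S\ne0$, Proposition~\ref{graph} gives
$z\ne0$. This contradicts the visibility of $\partial X$.

Next we claim that $R_N\cup\gamma'$ has property $(\mathrm O_j)$ for all large $N$.
Otherwise there is a sequence of integral counterexamples
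$T_N\in\cM(R_N\cup\gamma',\rho_N)$ with a common class $m\gamma'$. If
$\lambda(T_N)\to\infty$ along a subsequence, we divide by $\lambda(T_N)$ and reach the
same contradiction as above. So $\lambda(T_N)$ is bounded. By part (a), a subsequence
converges to an integral minimizer $S$ with $\|S\|(B)\le j$. It spans
$m\gamma'+z\,\partial X$, and $z$ is an integer because $S$ is integral. By
\eqref{gap}, $m=z=0$, and so $S=0$. Then $\|T_N\|(B(o,j))\to0$ by Lemma~\ref{cpt}.
Hence the $T_N$ are not counterexamples for large $N$.

\emph{Step 3: the discs.} Fix a large $N$. Cut each ring along finitely many segments
$f(\{s\}\times I_i)$ into pieces of diameter less than $\eps/10$. Remove very thin
neighborhoods of these segments and round off the corners. This gives disjoint smooth
discs $D_i'\subset R_N$, oriented like $X$. Their total boundary lies in an
arbitrarily small neighborhood of the union of $\partial R_N$ and the segments, and is
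homologous there to $\partial R_N$. It is visible by Lemma~\ref{stable}(i). The set
$\gamma'\cup\bigcup_iD_i'$ inherits property $(\mathrm O_j)$ from $R_N\cup\gamma'$.

\emph{Step 4: the arcs.} Each $D_i'$ comes within $\eps/10$ of a point
$x_i\in|\cC|$. Choose distinct parameters $s_i'$ so that $\pi(x_i)$ lies in the
interval $J_i$ of radius $\eps/10$ around $s_i'$. The set $\pi^{-1}(J_i)$ is path
connected and comes within $\eps/10$ of both $\gamma'(s_i')$ and $D_i'$. So we can
join $\gamma'(s_i')$ to $\partial D_i'$ by a path within $\eps/5$ of $\pi^{-1}(J_i)$.
By going around the small discs, and by general position, we turn these paths into
disjoint arcs $A_i'$ as required in a configuration. The graph of this configuration
lies within $\eps/2$ of $\widehat\cC$. By Lemma~\ref{arcs}, its underlying set has
property $(\mathrm O_j)$, with some constant $\rho'$.

Finally, push $\gamma'$ along each $A_i'$ in a very thin finger until it almost
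reaches $D_i'$, and keep only a short final part of $A_i'$. The finger is traversed
during a very short parameter interval around $s_i'$. The resulting configuration
$\cC'$ has mesh less than $\eps$, and its graph lies within $\eps$ of $\widehat\cC$.
The set $|\cC'|$ lies in the $\rho'/2$-neighborhood of the previous set, and its curve
is homotopic to $\gamma'$ there. So it still has property $(\mathrm O_j)$.
\end{proof}

\subsection{Construction of the curve}
Let $\gamma_0$ be any smooth Jordan curve in $\R^3$. Join it by a short arc to a small
round disc $D$ nearby. Let $o$ be a point of the totally geodesic plane bounded by
$\partial D$, and put $B=B(o,1)$. A minimizer spanning $\partial D$ is supported in
this plane by the convex hull property, and equals it by the constancy theorem. So
$\partial D$ is visible, and we have a configuration $\cC_0$. Fix a small $\eps_0>0$.

Given $\cC_{j-1}$ and $\eps_{j-1}$, Proposition~\ref{step} with $\eps=\eps_{j-1}$
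gives a configuration $\cC_j$ with curve $\gamma_j$ and property $(\mathrm O_j)$. Let
$\rho_j$ be the constant in that property. Extend the map $\pi$ of $\cC_j$ to a
continuous map $\pi_j$ on a neighborhood of $|\cC_j|$ by means of a retraction. Let
$\cU_j$ be the closed $2\eps_j$-neighborhood of $\widehat\cC_j$. By compactness, we can
choose $\eps_j\le\eps_{j-1}/2$ so small that:
\begin{enumerate}
\item[(1)] if $(s,x)\in\cU_j$, then $x\in|\cC_j|^{\rho_j}$ and $\pi_j(x)$ is within
$1/j$ of $s$;
\item[(2)] if $(s,x),(s,x')\in\cU_j$, then $|x-x'|\le\eps_{j-1}+1/j$.
\end{enumerate}
The compact sets $\cU_j$ decrease, and each of them projects onto $S^1$. By (2), their
intersection is the graph of a map $\Gamma\colon S^1\to\R^3$. This map is continuous
because its graph is compact, and it is injective by (1). So $\Gamma$ is a Jordan
curve. It is as close to $\gamma_0$ as we like, if the mesh of $\cC_0$ and $\eps_0$ are
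small. By (1), $\Gamma$ lies in $|\cC_j|^{\rho_j}$, and $\pi_j\circ\Gamma$ has degree
one. Hence $\Gamma$ represents the class $\gamma_j$ in $H_1(|\cC_j|)$ for every $j$.

\subsection{Proof of Theorem \ref{main2}}
Fix $j\ge|m|$. For large $i$ we have $T_i\in\cM(|\cC_j|,\rho_j)$, with class
$m\gamma_j$. Since $m\ne0$, property $(\mathrm O_j)$ gives $\|T_i\|(B)>j$.\qed

\subsection{Proof of Theorem \ref{main}}
First let $n=4$, and let $\Sigma$ be a complete integral minimizer with
$\partial_\infty\spt\Sigma\subset\Gamma$. Since $H_1(\Gamma;\Z)=\Z$, it spans
$m\Gamma$ for some integer $m$. Let $j$ be larger than $|m|$ and $\|\Sigma\|(B)$. A
truncation of $\Sigma$ at a small enough height belongs to $\cM(|\cC_j|,\rho_j)$, has
class $m\gamma_j$, and agrees with $\Sigma$ in $B(o,j)$. Property $(\mathrm O_j)$ gives
\[
\|\Sigma\|\bigl(B(o,j)\bigr)\le1/j.
\]
Letting $j\to\infty$ we obtain $\Sigma=0$. The density statement follows because
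$\gamma_0$ was an arbitrary smooth Jordan curve.

If $n>4$, we place $\Gamma$ in the boundary of a totally geodesic
$\Hy^4\subset\Hy^n$. By the convex hull property, $\Sigma$ is supported in $\Hy^4$. It
is a minimizer there, and therefore $\Sigma=0$.\qed

\begin{thebibliography}{99}

\bibitem{AndInv}
{\sc Anderson, M.~T.}
\newblock Complete minimal varieties in hyperbolic space.
\newblock {\em Invent. Math. 69} (1982), 477--494.

\bibitem{AndCMH}
{\sc Anderson, M.~T.}
\newblock Complete minimal hypersurfaces in hyperbolic $n$-manifolds.
\newblock {\em Comment. Math. Helv. 58} (1983), 264--290.

\bibitem{BL}
{\sc Bangert, V., and Lang, U.}
\newblock Trapping quasiminimizing submanifolds in spaces of negative curvature.
\newblock {\em Comment. Math. Helv. 71} (1996), 122--143.

\bibitem{CHR}
{\sc Casteras, J.-B., Holopainen, I., and Ripoll, J.~B.}
\newblock Convexity at infinity in Cartan-Hadamard manifolds and applications to the
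asymptotic Dirichlet and Plateau problems.
\newblock arXiv:1507.07311.

\bibitem{CM}
{\sc Colding, T.~H., and Minicozzi, W.~P., II.}
\newblock Minimal submanifolds confined in space.
\newblock Preprint arXiv:2605.15031 (2026).

\bibitem{cosku}
{\sc Coskunuzer, B.}
\newblock Asymptotic Plateau problem: a survey.
\newblock In {\em Proceedings of the G\"okova Geometry-Topology Conference 2013}
(2014), pp.~120--146.

\bibitem{Eps}
{\sc Epstein, C.~L.}
\newblock Envelopes of horospheres and Weingarten surfaces in hyperbolic $3$-space.
\newblock Preprint, Princeton University (1984).

\bibitem{federer}
{\sc Federer, H.}
\newblock {\em Geometric measure theory}.
\newblock Springer-Verlag, New York, 1969.

\bibitem{federer2}
{\sc Federer, H.}
\newblock Real flat chains, cochains and variational problems.
\newblock {\em Indiana Univ. Math. J. 24} (1974), 351--407.

\bibitem{Head}
{\sc Headrick, M.}
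\newblock Entanglement R\'enyi entropies in holographic theories.
\newblock {\em Phys. Rev. D 82} (2010), 126010.

\bibitem{JX}
{\sc Jiang, X., and Xie, J.}
\newblock Mass bounds for confined area-minimizing minimal surfaces.
\newblock Preprint arXiv:2609.01324 (2026).

\bibitem{Lang1}
{\sc Lang, U.}
\newblock The existence of complete minimizing hypersurfaces in hyperbolic manifolds.
\newblock {\em Internat. J. Math. 6} (1995), 45--58.

\bibitem{Lang}
{\sc Lang, U.}
\newblock The asymptotic Plateau problem in Gromov hyperbolic manifolds.
\newblock {\em Calc. Var. Partial Differential Equations 16} (2003), 31--46.

\bibitem{Lin}
{\sc Lin, F.-H.}
\newblock Asymptotic behavior of area-minimizing currents in hyperbolic space.
\newblock {\em Comm. Pure Appl. Math. 42} (1989), 229--242.

\bibitem{RT}
{\sc Ryu, S., and Takayanagi, T.}
\newblock Aspects of holographic entanglement entropy.
\newblock {\em J. High Energy Phys.} (2006), no.~8, 045.

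\bibitem{simon}
{\sc Simon, L.}
\newblock {\em Lectures on geometric measure theory}.
\newblock Australian National University, Canberra, 1983.

\bibitem{Wer}
{\sc Wermer, J.}
\newblock Polynomially convex hulls and analyticity.
\newblock {\em Ark. Mat. 20} (1982), 129--135.

\bibitem{Wood}
{\sc Wood, A.~F.}
\newblock Convex hulls and area minimizing currents in asymptotically locally
hyperbolic manifolds.
\newblock Preprint arXiv:2608.30700 (2026).

\end{thebibliography}

\end{document}
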